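\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{fullpage}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}[1]{\mathbf{P}\left\{#1\right\}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sB}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dif}{\,\mathrm{d}}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\title{The local renewal theorem for random walks\\ in four-dimensional time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

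\begin{abstract}
  Let $S_n$, $n\in\NN^4$, be multiple sums of i.i.d.\ random variables
  with mean $\mu>0$ and finite variance. Under the usual aperiodicity
  assumption, we prove that the expected number of indices $n$ with
  $t\le S_n<t+h$ is asymptotic to $h\log^3t/(6\mu)$. Such a theorem
  was known in two- and three-dimensional time. By the local limit theorem, the
  problem becomes one of counting lattice points in a thin hyperbolic
  shell. We carry out the count by showing that the divisor function
  $\tau_4$ has its expected mean in every interval of length
  $x^{1/2-o(1)}$ near $x$. The main new tool is a power saving over the
  double large sieve for bilinear exponential sums with monomials.
\end{abstract}

\section{Introduction}

Blackwell's theorem says that a random walk with mean step $\mu>0$
visits a remote interval of length $h$ about $h/\mu$ times on
average. We study the same question for sums whose time parameter
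runs over $\NN^d$, $d\ge2$.

Order $\NN^d$ coordinatewise, and put $|n|=n^1\cdots n^d$ for
$n=(n^1,\dots,n^d)$. Let $\xi_n$, $n\in\NN^d$, be independent copies
of a random variable $\xi$ with mean $\mu>0$ and variance
$\sigma^2\in(0,\infty)$. The multiple sums and their discrete
\emph{renewal sets} are
\begin{displaymath}
  S_n=\sum_{m\le n}\xi_m,\qquad \sM_t=\{n\in\NN^d:\; S_n\ge t\}.
\end{displaymath}
The number of visits to $[t,t+h)$ is
$R(t,h)=\card(\sM_t\setminus\sM_{t+h})$. The \emph{local renewal
  theorem} is the assertion that, for fixed $h$,
\begin{equation}
  \label{LRT}
  \E R(t,h)\sim\frac h\mu\,\frac{\log^{d-1}t}{(d-1)!}
  \quad\text{as }\;t\to\infty.
\end{equation}

For integer-valued summands, \eqref{LRT} was proved by Ney and Wainger
\cite{NW} for $d=2$ and by Maejima and Mori \cite{MM} for
$d=3$. Galambos, Indlekofer and K\'atai \cite{GIK} reduced the moment
assumptions in both cases to finiteness of the variance. See
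\cite[Ch.~11]{Kl} for an account of renewal theory in multidimensional
time. To our knowledge, no case with $d\ge4$ has been settled. Here we
settle the case $d=4$.

Ilienko and Molchanov \cite{IM} invert limit
theorems for $S_n$ into inclusions which confine the boundary of the
renewal set to a shell around the surface $|n|=t/\mu$, and they point
out that discrete results then depend on the number of lattice points
in that shell. For \eqref{LRT}, which they do not consider, the shell
is $\big||n|-t/\mu\big|=O(\sqrt t)$. Denote
\begin{displaymath}
  \tau_d(k)=\card\{n\in\NN^d:\;|n|=k\},\qquad
  T_d(x)=\sum_{k\le x}\tau_d(k).
\end{displaymath}
For $d\le3$, the remainder in the Dirichlet divisor problem for
$T_d(x)$ is known to be $O(x^\theta)$ with $\theta<1/2$, and this is
what the earlier proofs use. For $d=4$, the best exponent known to us
is still the $1/2+\eps$ of Hardy and Littlewood \cite{HL}, see
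\cite[Ch.~12]{Tit}, which just fails. We do not improve this
exponent. Instead, we count the points in the shell directly, with a
small relative error.

The results are stated in Sections~\ref{sec:ren} and~\ref{sec:shell}
and proved in Sections~\ref{sec:pf-ren}
and~\ref{sec:pf-shell}. Section~\ref{sec:other} discusses other
dimensions; the case $d\ge5$ remains open. The Appendix contains two
lemmas on unitary operators.

We write $e(z)=e^{2\pi iz}$ and $\tau=\tau_2$, and use $X\ll Y$ for
$X=O(Y)$. The norm $\|\cdot\|$ is the $\ell^2$, $L^2$ or operator
norm, according to the context.

\section{Local renewal theorems}
\label{sec:ren}

Call the pair $(\xi,h)$ \emph{admissible} in either of the following
two cases:
\begin{enumerate}[(a)]
\item $\xi$ is not concentrated on a set of the form $a+r\ZZ$, and
  $h>0$;
\item $\xi$ is integer-valued and not concentrated on a set $a+r\ZZ$
  with $r\ge2$, and $h\in\NN$.
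\end{enumerate}
The first theorem, valid in any dimension, turns a lattice point count
into renewal statements.

\begin{theorem}[Local inversion]
  \label{inv}
  Assume that, for every $c>0$,
  \begin{equation}
    \label{D}
    T_d(x+c\sqrt x)-T_d(x)\sim c\sqrt x\;\frac{\log^{d-1}x}{(d-1)!}
    \quad\text{as }\;x\to\infty.
  \end{equation}
  \begin{enumerate}[(i)]
  \item If $(\xi,h)$ is admissible, then \eqref{LRT} holds.
  \item Let
    \begin{equation}
      \label{W}
      \E\left[\xi^2\,\frac{\log^{d-1}(3+|\xi|)}{\log\log(3+|\xi|)}\right]<\infty.
    \end{equation}
    If $h=h(t)\le t$ and $h/\sqrt{t\log\log t}\to\infty$, then
    $R(t,h)$ itself is almost surely asymptotic to the right-hand side
    of \eqref{LRT}.
  \end{enumerate}
\end{theorem}

Part (i) is essentially the reduction used in \cite{NW,MM,GIK}, and
part (ii) is a direct application of the inclusions from
\cite{IM}. The difficulty lies in verifying \eqref{D}.

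\begin{theorem}[Local renewal theorem, $d=4$]
  \label{main}
  If $d=4$ and $(\xi,h)$ is admissible, then
  \begin{displaymath}
    \sum_{n\in\NN^4}\Prob{t\le S_n<t+h}\sim\frac{h\log^3t}{6\mu}
    \quad\text{as }\;t\to\infty.
  \end{displaymath}
\end{theorem}

\begin{corollary}[Almost sure version]
  \label{as}
  If $d=4$ and $\xi$ and $h=h(t)$ are as in Theorem~\ref{inv}(ii),
  then $R(t,h)\sim h\log^3t/(6\mu)$ almost surely.
\end{corollary}

Both statements follow from Theorem~\ref{inv}, since
Theorem~\ref{shell} below implies \eqref{D} for $d=4$.

\section{Lattice points in thin shells}
\label{sec:shell}

\begin{theorem}[Divisor sums at the square root scale]
  \label{shell}
  For every $\eta>0$ there is a $\kappa>0$ such that, for all
  sufficiently large $x$ and all $y$ with $x^{1/2-\kappa}\le y\le x$,
  \begin{displaymath}
    \Big|\sum_{x<k\le x+y}\tau_4(k)-\frac16\,y\log^3x\Big|\le\eta\,y\log^3x.
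  \end{displaymath}
\end{theorem}

Thus the expected asymptotic formula holds whenever
$x^{1/2-o(1)}\le y\le x$. The classical argument, based on the fourth
moment of the zeta function, requires $y$ to exceed $\sqrt x$ by a
power of $\log x$.

The Voronoi formula reduces Theorem~\ref{shell} to bilinear sums
\begin{equation}
  \label{Sigma}
  \Sigma=\sum_{M\le m<2M}\;\sum_{L\le l<2L}a_mb_l\,
  e\Big(\pm F\Big(\frac mM\Big)^{\alpha}\Big(\frac lL\Big)^{\beta}\Big),
\end{equation}
where $F,M,L\ge1$, the exponents $\alpha,\beta$ are fixed non-zero
real numbers, and $a_m,b_l$ are complex coefficients. The double large
sieve of Bombieri and Iwaniec \cite[Lemma~2.4]{BI}, see also
\cite{FI}, gives
\begin{equation}
  \label{DLS}
  |\Sigma|\ll F^{-1/2}(F+M)^{1/2}(F+L)^{1/2}\|a\|\|b\|.
\end{equation}
For $M,L\le F$, this is $F^{1/2}\|a\|\|b\|$, which for $y=\sqrt x$
yields errors as large as the main term. There are many refinements of
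\eqref{DLS} for shorter variables or for coefficients of a special
form, see, e.g., \cite{FI,RS}. We need a saving when both $M$ and $L$
are almost as large as $F$, and we know of no earlier result that
provides it.

\begin{theorem}[Bilinear sums with monomials]
  \label{bil}
  Assume that $1/\beta$ is not a positive integer. For every $\eps>0$
  there is a $\delta=\delta(\eps)>0$ such that, for
  $M,L\le F^{1-\eps}$,
  \begin{displaymath}
    |\Sigma|\ll F^{1/2-\delta}\|a\|\|b\|.
  \end{displaymath}
  The implied constant depends only on $\alpha$, $\beta$ and $\eps$.
\end{theorem}

\begin{remark}
  Some condition on the exponents is necessary. If $\alpha=\beta=1$
  and $F=ML$, then all phases in \eqref{Sigma} are integers, and
  \eqref{DLS} is sharp.
\end{remark}

To prove Theorem~\ref{bil}, we write $F^{-1/2}\Sigma$ as the inner
product of two functions, one concentrated near a discrete set in
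space and the other near a discrete set in frequency. This is the
setting of fractal uncertainty principles \cite{BD}, although the
porosity used there is not available here. Because $m$ and $l$ are
integers, each function is almost fixed by a unitary operator. We
apply Weyl differencing to these two operators, with group commutators
in place of differences. After boundedly many steps, the commutator
has a phase small enough to be averaged out by summing a geometric
series.

\section{Proofs for results in Section~\ref{sec:ren}}
\label{sec:pf-ren}

\begin{proof}[Proof of Theorem~\ref{inv}]
  Put $x=t/\mu$ and $D(x)=\log^{d-1}x/(d-1)!$.

  (i) Let $\tilde S_k$ be the sum of $k$ independent copies of $\xi$,
  and let $p_k=\mathbf P\{t\le\tilde S_k<t+h\}$. Then
  $\E R(t,h)=\sum_k\tau_d(k)p_k$. The local limit theorem, due to
  Stone \cite{St} in case (a) and to Gnedenko \cite[Ch.~VII]{Pet} in
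  case (b), states that
  \begin{equation}
    \label{LLT}
    \sup_{t\in\R}\Big|\sigma\sqrt k\,p_k
    -h\varphi\Big(\frac{t-\mu k}{\sigma\sqrt k}\Big)\Big|\to0
    \quad\text{as }\;k\to\infty,
  \end{equation}
  where $\varphi$ is the standard normal density. By \eqref{D}, the
  measures that put mass $\tau_d(k)/(\sqrt x\,D(x))$ at the points
  $(k-x)/\sqrt x$ converge vaguely to the Lebesgue measure. Hence, for
  fixed $A\ge2$,
  \begin{equation}
    \label{window}
    \frac1{D(x)}\sum_{|k-x|\le A\sqrt x}\tau_d(k)p_k\to
    \frac h\sigma\int_{-A}^A\varphi(\mu z/\sigma)\dif z.
  \end{equation}
  The right-hand side tends to $h/\mu$ as $A\to\infty$.

  Let now $|k-x|>A\sqrt x$, with $x$ large. If
  $\tilde S_k\in[t,t+h)$, then
  $|\tilde S_k-\mu k|\ge\mu|k-x|/2$. For $k\ge2$, split $\tilde S_k$
  into two nearly equal halves. One of them deviates from its mean by
  at least $\mu|k-x|/4$, which has probability $O(k/(k-x)^2)$ by
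  Chebyshev's inequality. Given that half, the other must fall into a
  prescribed interval of length $h$, which has probability
  $O(k^{-1/2})$ by \eqref{LLT}. So
  \begin{displaymath}
    p_k\ll\sqrt k\,(k-x)^{-2},
  \end{displaymath}
  and for $k=1$ this is Chebyshev's inequality itself. Split the range
  $A\sqrt x<|k-x|\le x/2$ into intervals of length at most $\sqrt x$.
  By \eqref{D}, the sum of $\tau_d$ over each of them is
  $O(\sqrt x\,D(x))$, so this range contributes $O(D(x)/A)$. Since
  $T_d(z)\ll z\log^{d-1}z$, the range $|k-x|>x/2$ contributes
  $O(x^{-1/2}D(x))$. Letting $A\to\infty$ in \eqref{window} gives
  \eqref{LRT}.

  (ii) By \cite[Th.~3.1(i),(iii)]{IM}, under \eqref{W} there is a
  constant $C$ such that, almost surely for all large $t$,
  \begin{displaymath}
    \big\{n:\;|n|\ge t/\mu+C\sqrt{t\log\log t}\big\}\subset\sM_t\subset
    \big\{n:\;|n|\ge t/\mu-C\sqrt{t\log\log t}\big\}.
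  \end{displaymath}
  Apply this at $t$ and at $t+h\le2t$. Then $\sM_t\setminus\sM_{t+h}$
  lies between two sets of the form $\{n:\;x'<|n|\le x'+y'\}$ with
  $x'\sim x$ and $y'\sim h/\mu$. Since $y'/\sqrt x\to\infty$ and
  $y'\ll x$, summing \eqref{D} over consecutive intervals shows that
  both sets have $(1+o(1))D(x)h/\mu$ elements.
\end{proof}

\section{Proofs for results in Section~\ref{sec:shell}}
\label{sec:pf-shell}

We use the semiclassical calculus on $L^2(\R)$ with the parameter
$\hbar=(2\pi F)^{-1}$. The corresponding unitary Fourier transform is
\begin{displaymath}
  \tilde f(v)=F^{1/2}\int f(u)e(-Fuv)\dif u.
\end{displaymath}
Let $\mathcal S$ be the space of smooth functions $s(u,v)$ that are
bounded together with all derivatives, and let $\Op(s)$ be the Weyl
quantisation of $s$. If $s$ depends only on $u$, then $\Op(s)$
multiplies $f$ by $s$. If $s$ depends only on $v$, then $\Op(s)$
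multiplies $\tilde f$ by $s$. By \cite[Ths.~4.18, 4.23]{Zw}, if $s_1$
and $s_2$ stay in a bounded subset of $\mathcal S$, then
$\|\Op(s_1)\|\ll1$ and
\begin{equation}
  \label{calc}
  \Op(s_1)\Op(s_2)=\Op\Big(s_1s_2+\frac{\hbar}{2i}
  (\partial_vs_1\,\partial_us_2-\partial_us_1\,\partial_vs_2)+\hbar^2s_3\Big),
\end{equation}
where $s_3$ also stays in a bounded subset of $\mathcal S$. We write
$\ad_XY=[X,Y]=XY-YX$.

\begin{proof}[Proof of Theorem~\ref{bil}]
  By conjugation, we may take the minus sign in \eqref{Sigma}. We may
  also assume that $F$ is large and that $\|a\|=\|b\|=c_0$, where
  $c_0$ is a small constant. Fix $j\in\NN$ with $4/(2j+3)<\eps$, and
  put
  \begin{equation}
    \label{param}
    K=\lceil F^{2/(2j+3)}\rceil,\quad\text{so that}\quad
    F\asymp K^{j+3/2}\quad\text{and}\quad M,L\le FK^{-2}.
  \end{equation}
  Choose integer multiples $M'$ of $M$ and $L'$ of $L$ in the interval
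  $[FK^{-2},2FK^{-2}]$.

  \emph{Step 1: two almost invariant vectors.} Denote
  $u_m=(m/M)^\alpha$ and $v_l=(l/L)^\beta$. These points lie in a
  fixed compact interval $J\subset(0,\infty)$, and the gaps in each
  sequence are $\gg1/F$. Take real $\chi,\chi_1\in C_c^\infty(0,\infty)$
  with $\chi=1$ in a neighbourhood of $J$ and $\chi_1=1$ on the
  support of $\chi$. Take real $p,q\in C_c^\infty(\R)$ such that
  $p(u)=u^{1/\alpha}$ and $q(v)=v^{1/\beta}$ near the support of
  $\chi_1$. With $\check\chi(z)=\int\chi(v)e(zv)\dif v$, define
  \begin{displaymath}
    f(u)=F^{1/2}\sum_ma_m\check\chi(F(u-u_m)),\qquad
    g(u)=\chi(u)\sum_l\bar b_l\,e(Fv_lu).
  \end{displaymath}
  Their transforms are
  \begin{displaymath}
    \tilde f(v)=\chi(v)\sum_ma_me(-Fu_mv),\qquad
    \tilde g(v)=F^{1/2}\sum_l\bar b_l\,\check\chi(F(v_l-v)).
  \end{displaymath}
  Since $\check\chi$ decays rapidly and $\chi=1$ near all $u_m$,
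  omitting the factor $\chi(u)$ from $g$ changes the integral
  $\int f\bar g$ by $O(F^{-1})$. As $\chi(v_l)=1$, Fourier inversion
  gives
  \begin{equation}
    \label{inner}
    \langle f,g\rangle=F^{-1/2}\Sigma+O(F^{-1}).
  \end{equation}

  If $0\le\psi(z)\ll(1+z^2)^{-1}$, then the separation of the points
  $u_m$ yields $\sum_m\psi(F(u-u_m))\ll1$. Hence, by the
  Cauchy--Schwarz inequality,
  \begin{displaymath}
    \Big\|F^{1/2}\sum_m|a_m|\,\psi(F(\cdot-u_m))\Big\|\ll\|a\|.
  \end{displaymath}
  The choice $\psi=|\check\chi|$ shows that $\|f\|\le1$ if $c_0$ is
  small. The choice $\psi(z)=|z\check\chi(z)|$ shows that
  \begin{equation}
    \label{lip}
    \|\theta f\|\ll F^{-1}\sup|\theta'|
  \end{equation}
  for every smooth function $\theta$ that vanishes at all $u_m$. The
  same bounds hold for $\tilde g$ and the points $v_l$.

  Introduce the bounded skew-adjoint operators
  \begin{displaymath}
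    A=2\pi iM'\Op(p(u)),\qquad B=2\pi iL'\Op(q(v)),
  \end{displaymath}
  and put $U=e^A$, $V=e^B$. The numbers $M'p(u_m)=mM'/M$ and
  $L'q(v_l)=lL'/L$ are integers. So \eqref{lip} with
  $\theta=e(M'p)-1$, and its analogue for $\tilde g$, give
  \begin{equation}
    \label{almost}
    \|Uf-f\|\ll K^{-2},\qquad\|Vg-g\|\ll K^{-2}.
  \end{equation}

  \emph{Step 2: differencing.} Let $k_0,\dots,k_j$ be independent
  random variables, each distributed as the difference of two
  independent uniform elements of $\{1,\dots,K\}$. Define
  \begin{equation}
    \label{words}
    W_0=V^{k_0},\qquad W_r=W_{r-1}^{-1}U^{k_r}W_{r-1}U^{-k_r},\quad 1\le r\le j.
  \end{equation}
  Let $\E_r$ denote the average over $k_r$ only. By \eqref{almost} and
  Lemma~\ref{vdC},
  \begin{equation}
    \label{weyl}
    |\langle f,g\rangle|^{2^{j+1}}\ll\E\,\big|\E_j\langle W_jf,f\rangle\big|+K^{-1}.
  \end{equation}

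  \emph{Step 3: the iterated commutator.} Fix $k_0,\dots,k_j$. The
  operator $W_j$ is a product of $3\cdot2^j-2$ factors of the form
  $e^{kA}$ or $e^{kB}$ with $|k|\le K$. Let $W_r(z)$ be obtained from
  $W_r$ by replacing $A,B$ with $zA,zB$. Induction on $r$ shows that,
  as $z\to0$,
  \begin{displaymath}
    W_r(z)=I+z^{r+1}k_0\cdots k_r\ad_A^rB+O(z^{r+2}).
  \end{displaymath}
  By \eqref{calc}, each commutator gains a factor $\hbar$. Thus, every
  nested commutator of $j+2$ operators of the form $kA$ or $kB$ has
  norm
  \begin{displaymath}
    \ll(K\cdot FK^{-2})^{j+2}F^{-j-1}=FK^{-j-2}\ll K^{-1/2},
  \end{displaymath}
  where we used \eqref{param}. Lemma~\ref{trot} now yields
  \begin{equation}
    \label{approx}
    \big\|W_j-\exp(k_0\cdots k_j\ad_A^jB)\big\|\ll K^{-1/2}.
  \end{equation}
  Applying \eqref{calc} $j$ times, we find that $\ad_A^jB=i\lambda Q$,
  where $Q$ is self-adjoint and
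  \begin{displaymath}
    \lambda=2\pi L'(M'/F)^j\asymp K^{-j-1/2},\qquad
    \|Q-\Op(s)\|\ll F^{-1},\qquad s(u,v)=(-p'(u))^jq^{(j)}(v).
  \end{displaymath}

  Since $1/\beta\notin\{0,1,2,\dots\}$, the symbol $s$ has no zeros on
  the support of $\chi_1(u)\chi_1(v)$. Put
  $f_1=\Op(\chi_1(u)\chi_1(v)/s)f$, so that $\|f_1\|\ll1$. By
  \eqref{calc}, $Qf_1$ differs from
  $\Op(\chi_1(u))\Op(\chi_1(v))f$ by $O(F^{-1})$ in norm. Furthermore,
  $\chi_1\tilde f=\tilde f$, and $\|(1-\chi_1)f\|\ll F^{-1}$ by
  \eqref{lip}. Therefore,
  \begin{equation}
    \label{ell}
    \|f-Qf_1\|\ll F^{-1}.
  \end{equation}

  \emph{Step 4: the last average.} Put
  $\omega=k_0\cdots k_{j-1}\lambda$ and
  $D_K(z)=K^{-1}\sum_{k=1}^Ke^{ikz}$. Then
  \begin{displaymath}
    \E_j\exp(ik_j\omega Q)=D_K(\omega Q)^*D_K(\omega Q).
  \end{displaymath}
  We have $|D_K|\le1$, and $|zD_K(z)|\le\pi/K$ for $|z|\le\pi$. Also,
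  $\|\omega Q\|\ll K^{-1/2}$, so that $\|\omega Q\|\le\pi$. For
  $\omega\ne0$, the spectral theorem, \eqref{approx} and \eqref{ell}
  give
  \begin{displaymath}
    \big|\E_j\langle W_jf,f\rangle\big|
    \ll\|D_K(\omega Q)Qf_1\|+K^{-1/2}\ll\frac1{K|\omega|}+K^{-1/2}.
  \end{displaymath}
  Outside an event of probability $O(K^{-1/(4j)})$, we have
  $|k_r|\ge K^{1-1/(4j)}$ for all $r<j$, and then
  $K|\omega|\gg K^{1/4}$. On that event, use the trivial bound
  $1$. Thus the right-hand side of \eqref{weyl} is
  $O(K^{-1/(4j)})$. In view of \eqref{param} and \eqref{inner}, the
  theorem holds with $\delta^{-1}=j(2j+3)2^{j+2}$.
\end{proof}

Recall that $\tau_4(k)=\sum_{l\mid k}\tau(l)\tau(k/l)$.
Theorem~\ref{bil} gives no saving for the terms with $l$ close to
$\sqrt k$, so we discard them by means of an upper bound. Removing a
sparse set of inconvenient factorisations in this way is a familiar
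device, see, e.g., \cite{MT}. For $0<\eps\le1/10$, denote
\begin{displaymath}
  L_0=x^{1/2-\eps},\qquad
  \tau^*(k)=\sum_{l\mid k,\;L_0<l<k/L_0}\tau(l)\tau(k/l).
\end{displaymath}

\begin{lemma}
  \label{bal}
  There is an absolute constant $C$ such that, for $x\ge x_0(\eps)$
  and $x^{1/4}\le y\le x^{1/2}$,
  \begin{displaymath}
    \sum_{|k-x|\le2y}\tau^*(k)\le\frac{C\,y\log^3x}{\sqrt{\log(1/\eps)}}.
  \end{displaymath}
\end{lemma}
\begin{proof}
  Let $\nu=\nu(k)$ be the number of primes exceeding $x^{3\eps}$ that
  divide $k$ exactly once. Choose a factorisation $k=n^1n^2n^3n^4$
  uniformly at random. Then $\tau^*(k)/\tau_4(k)$ is the probability
  that $L_0<n^1n^2<k/L_0$. Condition on the allocation of all other
  prime factors. The subset of the $\nu$ primes that divide $n^1n^2$
  is then uniformly distributed. Since $k/L_0^2<x^{3\eps}$, the
  favourable subsets form an antichain. As in Erd\H{o}s's argument
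  \cite{Er}, Sperner's theorem gives
  \begin{displaymath}
    \frac{\tau^*(k)}{\tau_4(k)}\le2^{-\nu}\binom{\nu}{\lfloor\nu/2\rfloor}
    \le(\nu+1)^{-1/2}\le(\log_2(1/\eps))^{-1/2}+\eps^{-1}2^{-\nu}.
  \end{displaymath}
  By Shiu's theorem \cite[Th.~1]{Sh}, uniformly over multiplicative
  functions $\phi$ with $0\le\phi\le\tau_4$,
  \begin{displaymath}
    \sum_{|k-x|\le2y}\phi(k)\ll\frac y{\log x}
    \exp\Big(\sum_{p\le2x}\frac{\phi(p)}p\Big),
  \end{displaymath}
  where $p$ runs over primes. By Mertens' formula, the right-hand side
  is $O(y\log^3x)$ for $\phi=\tau_4$, and $O(\eps^2y\log^3x)$ for
  $\phi=\tau_42^{-\nu}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{shell}]
  It suffices to treat $y\le\sqrt x$, since a longer interval can be
  split into pieces with lengths between $\sqrt x/2$ and $\sqrt x$.
  Fix $0<\eps\le1/10$, take $\delta=\delta(\eps/4)$ from
  Theorem~\ref{bil}, and put $\kappa=\min(\eps/12,\delta/9)$. Let $w$
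  be a smooth function with values in $[0,1]$ and support in
  $[-1,2]$. We show that, uniformly for
  $x^{1/2-\kappa}\le y\le\sqrt x$,
  \begin{equation}
    \label{smooth}
    \sum_k\tau_4(k)\,w\Big(\frac{k-x}y\Big)
    =\Big(\frac16\int w+O\big((\log(1/\eps))^{-1/2}\big)+o(1)\Big)y\log^3x,
  \end{equation}
  with an absolute constant in the $O$-term. The theorem then follows
  by taking $\eps$ small and approximating the indicator of $(0,1]$
  from above and below.

  By Lemma~\ref{bal} and the symmetry between $l$ and $k/l$, the
  left-hand side of \eqref{smooth} may be replaced by
  \begin{equation}
    \label{hyp}
    2\sum_{l\le L_0}\tau(l)\sum_{r\ge1}\tau(r)\,w\Big(\frac{lr-x}y\Big).
  \end{equation}
  The Voronoi formula \cite[Ch.~4]{IK} states that, for
  $\phi\in C_c^\infty(0,\infty)$,
  \begin{displaymath}
    \sum_{r\ge1}\tau(r)\phi(r)=\int\phi(u)(\log u+2\gamma)\dif u
    +\sum_{m\ge1}\tau(m)\int\phi(u)\sB(\sqrt{mu})\dif u,
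  \end{displaymath}
  where $\gamma$ is Euler's constant and
  $\sB(z)=4K_0(4\pi z)-2\pi Y_0(4\pi z)$. By the standard expansions of
  the Bessel functions, for $z\ge1$,
  \begin{equation}
    \label{bessel}
    \sB(z)=\sum_\pm G_\pm(z)e(\pm2z),\quad
    G_\pm(z)=c_\pm z^{-1/2}+O(z^{-3/2}),\quad
    G_\pm^{(N)}(z)\ll_Nz^{-1/2-N}.
  \end{equation}

  Apply this formula to the inner sum in \eqref{hyp}. Since
  $\sum_{l\le z}\tau(l)/l\sim\frac12\log^2z$, the first integrals
  contribute
  \begin{displaymath}
    2y\int w\;\sum_{l\le L_0}\frac{\tau(l)}l\Big(\log\frac xl+O(1)\Big)
    =\Big(2\int_0^{1/2-\eps}z(1-z)\dif z+o(1)\Big)y\log^3x\int w.
  \end{displaymath}
  The factor in brackets is $1/6+O(\eps)+o(1)$, as required. The
  remaining terms add up to $2y$ times
  \begin{equation}
    \label{dual}
    \sum_{l\le L_0}\frac{\tau(l)}l\sum_{m\ge1}\tau(m)
    \int w(z)\,\sB\big(\sqrt{m(x+yz)/l}\,\big)\dif z,
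  \end{equation}
  and it remains to show that \eqref{dual} is $o(1)$. Split it into
  blocks $M\le m<2M$, $L\le l<2L$, where $M$ and $L\le L_0$ are powers
  of two.

  Let $M>Lx^{3\kappa}$. The phase $2\sqrt{m(x+yz)/l}$ has a derivative
  in $z$ of order
  \begin{displaymath}
    y\sqrt{m/(Lx)}\ge x^{-\kappa}(m/L)^{1/2}\ge(m/L)^{1/6},
  \end{displaymath}
  and its higher derivatives are of no larger order. By \eqref{bessel}
  and repeated integration by parts, the integral in \eqref{dual} is
  $O_N((m/L)^{-N})$ for every $N$. For $N$ large in terms of $\kappa$,
  all these blocks together contribute $O(x^{-1})$.

  There remain $O(\log^2x)$ blocks with $M\le Lx^{3\kappa}$. Fix such
  a block and a point $z\in[-1,2]$, and put
  $F=2\sqrt{M(x+yz)/L}$. Then
  \begin{equation}
    \label{sizes}
    F\gg x^{1/4},\qquad M/F\asymp\sqrt{ML/x}\le x^{-\eps+3\kappa/2}\le1.
  \end{equation}
  The term $O(z^{-3/2})$ in \eqref{bessel} contributes at most
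  $x^{o(1)}MF^{-3/2}\le x^{-1/8+o(1)}$ to the block. The leading terms
  give two sums $\Sigma$ of the form \eqref{Sigma}, with $\alpha=1/2$,
  $\beta=-1/2$ and
  \begin{displaymath}
    \|a\|\|b\|\le x^{o(1)}F^{-1/2}\sqrt{M/L}.
  \end{displaymath}

  If $M<Lx^{-\eps}$, then \eqref{DLS} and \eqref{sizes} yield
  \begin{displaymath}
    |\Sigma|\le x^{o(1)}\big(\sqrt{M/L}+\sqrt{M/F}\,\big)\le x^{-\eps/4+o(1)}.
  \end{displaymath}
  If $M\ge Lx^{-\eps}$, then $F\ge x^{1/2-\eps/2}\ge x^{1/3}$, and
  \begin{displaymath}
    \max(M,L)\le x^{1/2-3\eps/4}\le F^{1-\eps/4}.
  \end{displaymath}
  Since $1/\beta=-2$, Theorem~\ref{bil} applies and gives
  \begin{displaymath}
    |\Sigma|\le x^{o(1)}F^{-\delta}\sqrt{M/L}
    \le x^{-\delta/3+3\kappa/2+o(1)}\le x^{-\delta/6+o(1)}.
  \end{displaymath}
  These bounds are uniform in $z$. Integrating them against $w$ and
  summing over the blocks shows that \eqref{dual} is $o(1)$, and
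  \eqref{smooth} follows.
\end{proof}

\section{Other dimensions}
\label{sec:other}

For $d=2$ and $d=3$, condition \eqref{D} follows from the classical
estimates in the divisor problem. So both parts of Theorem~\ref{inv}
now hold unconditionally for $2\le d\le4$.

Our proof does not extend to $d\ge5$. It needs two coordinates of $n$
whose product exceeds $|n|^{1/2+\eps}$, since the Voronoi formula is
applied to this product. For $d=4$, such a pair exists unless all
coordinates are close to $|n|^{1/4}$. For $d\ge5$, a positive
proportion of the lattice points have no such pair; for $d=5$, these
include the points with all coordinates near $|n|^{1/5}$. For general
$d$, the analogue of \eqref{D} is known for intervals of length
$x^{0.55+\eps}$ \cite{MT}. The Lindel\"of hypothesis gives the length
$x^{1/2+\eps}$ \cite[Ch.~13]{Tit}, which is still too long for
Theorem~\ref{inv}.

\section{Appendix: two lemmas on unitary operators}
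\label{sec:app}

All operators below act on a complex Hilbert space. The first lemma
iterates van der Corput's inequality for vectors, in the manner
familiar from ergodic theory \cite{Be}.

\begin{lemma}
  \label{vdC}
  Let $U,V$ be unitary, let $\|f\|,\|g\|\le1$, and let $K\in\NN$.
  Assume that $K\|Uf-f\|\le\rho$ and $K\|Vg-g\|\le\rho$ for some
  $\rho\le1$. With $k_r$ and $W_r$ as in \eqref{words}, put
  $\Theta_r=\E\,|\E_r\langle W_rf,f\rangle|$. Then
  \begin{displaymath}
    |\langle f,g\rangle|^{2^{j+1}}\ll_j\Theta_j+\rho.
  \end{displaymath}
\end{lemma}
\begin{proof}
  Let $l,l'$ be independent and uniform on $\{1,\dots,K\}$. By
  telescoping, $\|U^{\pm l}f-f\|\le\rho$ and $\|V^lg-g\|\le\rho$. Since
  $\langle f,g\rangle=\langle V^lf,V^lg\rangle$, we have
  $|\langle f,g\rangle|\le\|\E V^lf\|+\rho$. Here
  $\|\E V^lf\|^2=\E\langle V^{l-l'}f,f\rangle=\Theta_0$, so that
  \begin{equation}
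    \label{start}
    |\langle f,g\rangle|^2\le2\Theta_0+2\rho.
  \end{equation}

  For any unitary $W$,
  \begin{equation}
    \label{conj}
    |\langle U^lWU^{-l}f,f\rangle-\langle Wf,f\rangle|\le2\rho.
  \end{equation}
  Averaging over $l$ gives
  $|\langle Wf,f\rangle|^2\le2\|\E\,U^lWU^{-l}f\|^2+8\rho$. Expand the
  square by means of the identity
  \begin{displaymath}
    \langle U^lWU^{-l}f,U^{l'}WU^{-l'}f\rangle
    =\langle U^{l'}W'U^{-l'}f,f\rangle,\qquad W'=W^{-1}U^{l-l'}WU^{l'-l},
  \end{displaymath}
  and apply \eqref{conj} to $W'$ and $l'$. This yields
  \begin{displaymath}
    |\langle Wf,f\rangle|^2\le2\,|\E\langle W'f,f\rangle|+12\rho.
  \end{displaymath}
  Take $W=W_{r-1}$ and average over $k_0,\dots,k_{r-1}$. By Jensen's
  inequality, $\Theta_{r-1}^2\le2\Theta_r+12\rho$. The claim follows
  from \eqref{start} by induction.
\end{proof}

The second lemma is a version of the commutator bound for product
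formulas of Childs, Su, Tran, Wiebe and Zhu \cite{CS}, and the proof
uses their expansion. Its point is that the bound does not involve the
norms of the operators themselves.

\begin{lemma}
  \label{trot}
  Let $X_1,\dots,X_N$ and $Z$ be bounded skew-adjoint operators such
  that, for some $r\in\NN$,
  \begin{displaymath}
    W(z)=e^{zX_1}\cdots e^{zX_N}=I+z^rZ+O(z^{r+1})\quad\text{as }\;z\to0.
  \end{displaymath}
  Assume that $\|\ad_{Y_1}\cdots\ad_{Y_r}Y_{r+1}\|\le\Gamma$ for all
  $Y_1,\dots,Y_{r+1}\in\{X_1,\dots,X_N\}$. Then
  $\|W(1)-e^Z\|\ll_{N,r}\Gamma$.
\end{lemma}
\begin{proof}
  Let $0\le z\le1$, and denote $\Ad(W)Y=WYW^{-1}$. Then
  \begin{displaymath}
    G(z)=W'(z)W(z)^{-1}=\sum_{n=1}^N\Ad(e^{zX_1})\cdots\Ad(e^{zX_{n-1}})X_n.
  \end{displaymath}
  Conjugation by a unitary operator preserves the norm. So, for
  skew-adjoint $X$, Taylor's formula gives
  \begin{displaymath}
    \Big\|\Ad(e^{zX})Y-\sum_{k<l}\frac{z^k}{k!}\ad_X^kY\Big\|
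    \le z^l\,\|\ad_X^lY\|.
  \end{displaymath}
  Expand each summand of $G(z)$, starting from the innermost
  conjugation. To a term $z^mY$, where $m<r$ and $Y$ is a nested
  commutator of $m+1$ operators, apply the above bound with
  $l=r-m$. The remainder has norm at most $z^r\Gamma$, and the outer
  conjugations do not change this norm. Hence $G(z)$ differs from a
  polynomial in $z$ of degree less than $r$ by
  $O_{N,r}(z^r\Gamma)$. As $W$ is analytic, the assumption implies
  that $G(z)=rz^{r-1}Z+O(z^r)$, so this polynomial is
  $rz^{r-1}Z$. Finally,
  \begin{displaymath}
    \frac{\mathrm d}{\mathrm dz}\big(e^{-z^rZ}W(z)\big)
    =e^{-z^rZ}\big(G(z)-rz^{r-1}Z\big)W(z),
  \end{displaymath}
  and integration over $[0,1]$ completes the proof.
\end{proof}

\end{document}
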